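\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MIS}{\mathrm{MIS}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sq}{\mathbin{\square}}

\title{The sharp structure of maximal triangle-free graphs\\ and the number of maximal $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Liu, Pet\v{r}\'{i}\v{c}kov\'{a} and Sharifzadeh proved that almost every maximal triangle-free graph splits into an induced perfect matching and an independent set. We prove the sharp form of their theorem. The proportion of exceptions on $n$ vertices is $\Theta(n^{\kappa}(25/32)^{n/4})$, where $\kappa=\frac{15}{4}-\frac12\log_2 5$, and almost every exception departs from this structure by a single $5$-cycle. We also obtain a two-term asymptotic formula for the number of maximal triangle-free graphs.

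The same authors conjectured that there are $(\sqrt2+o(1))^{\mathrm{ex}(n,K_{r+1})}$ maximal $K_{r+1}$-free graphs. We disprove this for every $r\ge3$, and show that the base is $2-r^{-2+o(1)}$ as $r\to\infty$.
\end{abstract}

\section{Introduction}
A large family of graphs is often dominated by members of one simple kind. The classical example is due to Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}, who showed that a triangle-free graph on $[n]:=\{1,\dots,n\}$ is typically bipartite. Kolaitis, Pr\"omel and Rothschild~\cite{KPR} showed that a $K_{r+1}$-free graph is typically $r$-partite.

The picture changes when only the graphs that are maximal under inclusion are counted. Let $\cM_{r+1}(n)$ be the family of maximal $K_{r+1}$-free graphs on $[n]$. Answering a question of Erd\H{o}s, Balogh and Pet\v{r}\'{i}\v{c}kov\'{a}~\cite{BP} proved that $|\cM_3(n)|=2^{n^2/8+o(n^2)}$. The lower bound comes from the first of the following two constructions, which is folklore.

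\medskip
\noindent\textbf{Lower bound constructions.}
Split $[n]$ into sets $X$ and $Y$, keep $Y$ independent, and place on $X$ either $m$ disjoint edges (\emph{type $0$}) or $m$ disjoint edges and a disjoint $5$-cycle (\emph{type $1$}), covering $X$. Then join each vertex of $Y$ to a maximal independent set of the graph on $X$. Writing $k=|Y|$, the numbers of ways to carry out the two constructions are
\[
g(n):=\sum_{2m+k=n}\frac{n!}{2^m\,m!\,k!}\,2^{mk}
\qquad\text{and}\qquad
p(n):=\sum_{2m+5+k=n}\frac{n!}{10\cdot2^m\,m!\,k!}\,(5\cdot2^m)^k .
\]
Let $\cG(n)$ and $\cP(n)$ consist of the members of $\cM_3(n)$ that arise from the constructions of type $0$ and type $1$, respectively. For a maximal triangle-free graph the rule for joining $Y$ to $X$ is automatic. Thus $\cG(n)$ is the family of those that split into an induced perfect matching and an independent set.

\medskip
Balogh, Liu, Pet\v{r}\'{i}\v{c}kov\'{a} and Sharifzadeh~\cite{BLPS} proved that $|\cM_3(n)-\cG(n)|\le2^{-cn}|\cM_3(n)|$ for some small constant $c>0$. Our first result determines this proportion up to a constant factor and describes the exceptions.

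\begin{theorem}\label{thm-main}
Let $\kappa=\frac{15}{4}-\frac12\log_25$.
\begin{enumerate}
\item[(i)] We have $\displaystyle\frac{|\cM_3(n)-\cG(n)|}{|\cM_3(n)|}=(1+o(1))\frac{p(n)}{g(n)}=\Theta\bigl(n^{\kappa}(25/32)^{n/4}\bigr)$.
\item[(ii)] Almost every graph in $\cM_3(n)-\cG(n)$ belongs to $\cP(n)$.
\item[(iii)] We have $|\cM_3(n)|=g(n)+p(n)+O\bigl(0.936^n g(n)\bigr)$.
\end{enumerate}
\end{theorem}

Since $(25/32)^{1/4}=0.9401\ldots$, the error in (iii) is exponentially smaller than $p(n)$. The supremum of the admissible constants $c$ above is $\frac14\log_2\frac{32}{25}=0.089\ldots$.

We next consider larger cliques. Write $t_r(n):=\mathrm{ex}(n,K_{r+1})=(1-1/r+o(1))n^2/2$ and
\[
\lambda_r^-:=\liminf_{n\to\infty}|\cM_{r+1}(n)|^{1/t_r(n)},\qquad
\lambda_r^+:=\limsup_{n\to\infty}|\cM_{r+1}(n)|^{1/t_r(n)}.
\]
A construction in~\cite{BP,BLPS}, credited there to a discussion with Alon and \L uczak, places perfect matchings in all but one of $r$ classes and gives $\lambda_r^-\ge\sqrt2$. It was conjectured in~\cite{BLPS} that this is the truth, that is, $|\cM_{r+1}(n)|=2^{(1-1/r+o(1))n^2/4}$. The upper bound in~\cite{BP} is $\lambda_r^+\le(2^\ell-1)^{1/\ell}$ with $\ell=\binom{r+1}2-1$, which is within $2^{-\Omega(r^2)}$ of $2$. We are not aware of a later improvement of either bound. We improve both, and show that the conjecture holds only for triangles.

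\begin{theorem}\label{thm-clique}
For every $r\ge3$ we have $\lambda_r^->\sqrt2$. More precisely, with $h=\binom{r-2}2$ and $\ell=\binom{r+1}2-1$,
\begin{enumerate}
\item[(i)] $\lambda_3^-\ge2^{1/6}3^{2/9}>1.43$;
\item[(ii)] $\lambda_r^-\ge\binom{r-1}{\lfloor(r-1)/2\rfloor}^{1/(r-1)}$ for $r\ge4$;
\item[(iii)] $\lambda_r^-\ge2-(1+\ln h)/h$ for $r\ge6$;
\item[(iv)] $\lambda_r^+\le2-1/\ell$ for $r\ge3$.
\end{enumerate}
In particular, $\Omega(r^{-2})\le2-\lambda_r^+\le2-\lambda_r^-\le O(r^{-2}\log r)$.
\end{theorem}

Hence, for $r\ge3$, the graphs from the matching construction form only a $2^{-\Omega(n^2)}$ fraction of $\cM_{r+1}(n)$, and the natural extension of the structure theorem of~\cite{BLPS} fails. An approximate structure does survive.

\begin{cor}\label{cor-close}
There is an absolute constant $C$ such that, for every fixed $r\ge3$, almost every graph in $\cM_{r+1}(n)$ can be made $r$-partite by deleting at most $Cr^{-2}(\log r)n^2$ edges.
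\end{cor}

We do not determine $\lambda_r^\pm$ for any $r\ge3$. We also leave open whether $\lambda_r^-=\lambda_r^+$, and whether the factor $\log r$ is needed.

\medskip
\noindent\textbf{Related work.}
Our upper bounds use the framework of~\cite{BP,BLPS}: containers reduce the problem to counting maximal independent sets in link graphs, and the relevant link graph is a Cartesian product. The $5$-cycle enters because of its role in the theorem of Hujter and Tuza~\cite{HT}. For maximal sum-free sets of integers, a sharp count was obtained by Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST}. Theorem~\ref{thm-clique}(i) exploits the example of Moon and Moser~\cite{MM}, in which disjoint triangles have more maximal independent sets than a matching; the same effect occurs for sum-free sets in groups~\cite{LS,BGLY}. For (ii) and (iii) we add $o(n)$ vertices that impose prescribed local constraints on the rest of the graph. A small set of extra vertices is used to saturate non-edges, for a different purpose, by Popielarz, Sahasrabudhe and Snyder~\cite{PSS}. Part (iv) comes from inserting a bound of Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS} into the argument of~\cite{BP}.

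\medskip
\noindent\textbf{Organization.}
Section~\ref{s-tools} collects the tools. Section~\ref{s-asymp} contains the container arguments, including the proof of Theorem~\ref{thm-clique}(iv). We prove Theorem~\ref{thm-main} in Section~\ref{s-main}, and give the constructions for Theorem~\ref{thm-clique} in Section~\ref{s-clique}.

\medskip
\noindent\textbf{Notation.}
A graph $F$ has $|F|$ vertices, $e(F)$ edges and $\MIS(F)$ maximal independent sets, and we put
\[
\mu(F):=2^{-|F|/2}\,\MIS(F).
\]
The function $\mu$ is multiplicative over components, with $\mu(K_2)=1$ and $\mu(C_5)=5\cdot2^{-5/2}$. We write $\Gamma(v)=N(v)\cup\{v\}$, and $P_j$ is the path with $j$ vertices. In the Cartesian product $S\sq T$, two vertices of $V(S)\times V(T)$ are adjacent if they agree in one coordinate and are adjacent in the other. This product is triangle-free whenever $S$ and $T$ are. A set of vertices in a hypergraph is independent if it contains no edge. We write $\log$ for $\log_2$, and $n$ is always sufficiently large.

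\section{Tools}\label{s-tools}
The container theorem~\cite{BMS,ST} covers all $K_{r+1}$-free graphs on $[n]$ by $2^{o(n^2)}$ graphs, each with at most $\delta n^{r+1}$ copies of $K_{r+1}$, for any fixed $\delta>0$. Applying the removal lemma~\cite{RS,EFR} to each of them gives the following.

\begin{theorem}\label{thm-cont}
Let $r\ge2$ and $\ep>0$. For large $n$ there is a family $\cF$ of at most $2^{\ep n^2}$ pairs $(A,B)$ of edge-disjoint graphs on $[n]$, with $A$ being $K_{r+1}$-free and $e(B)\le\ep n^2$, such that every $K_{r+1}$-free graph on $[n]$ is contained in $A\cup B$ for some $(A,B)\in\cF$.
\end{theorem}

We use stability in the form proved by F\"uredi~\cite{Fu}.

\begin{theorem}\label{thm-stab}
A $K_{r+1}$-free graph with $n$ vertices and $t_r(n)-t$ edges can be made $r$-partite by deleting at most $t$ edges.
\end{theorem}

The next statement is~\cite[Lemma~2.4]{BLPS}. The case $j=0$, namely $\mu(F)\le1$, is the Hujter--Tuza bound~\cite{HT}; we use it without further comment.

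\begin{lemma}\label{lem-p3}
A triangle-free graph $F$ containing $j$ vertex-disjoint copies of $P_3$ satisfies $\mu(F)\le2^{-j/25}$.
\end{lemma}

We also use three standard facts. The maximal independent sets of $F$ containing $v$ correspond to those of $F-\Gamma(v)$. Those avoiding a set $U$ are maximal independent sets of $F-U$. Finally, $\MIS$ does not increase on passing to an induced subgraph, so fixing the intersection with $U$ gives
\begin{equation}\label{eq-del}
\MIS(F)\le2^{|U|}\,\MIS(F-U).
\end{equation}

The next two lemmas single out the $5$-cycle as the cheapest defect. Related bounds appear in~\cite{CJ,BGLY}; we prove the forms that we need.

\begin{lemma}\label{lem-78}
If $F$ is a connected triangle-free graph other than $K_2$ and $C_5$, then $\mu(F)\le7/8$.
\end{lemma}
\begin{proof}
We use induction on $|F|$, starting from $\mu(K_1)=2^{-1/2}$. Since $7/8<\mu(C_5)$, the induction hypothesis gives $\mu(F')\le5\cdot2^{-5/2}$ for every smaller triangle-free graph $F'$ with a component other than $K_2$.

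Suppose that $F$ has a leaf $u$, with neighbor $v$. Then $v$ has degree at least $2$, and each maximal independent set contains $u$ or $v$. So $\mu(F)\le2^{-1}+2^{-3/2}<7/8$.

Suppose that $F$ has minimum degree at least $2$ and a vertex $v$ of degree at least $3$. No component of $F-v$ is a $K_2$, since both of its vertices would be adjacent to $v$. Hence
\[
\mu(F)\le2^{-1/2}\mu(F-v)+2^{-2}\mu(F-\Gamma(v))\le\tfrac58+\tfrac14=\tfrac78.
\]

Otherwise $F$ is a cycle $C_N$. We have $\mu(C_4)=1/2$, so let $N\ge6$, and let $u,v,w$ be consecutive vertices. A maximal independent set contains $v$, or contains $u$, or contains $w$ but not $u$. Thus $\MIS(C_N)\le2\MIS(P_{N-3})+\MIS(P_{N-4})$, and by induction $\mu(C_N)\le2^{-1/2}\cdot\frac78+\frac14<\frac78$.
\end{proof}

\begin{lemma}\label{lem-34}
If $T$ is a triangle-free graph with at least one edge, then $\mu(K_2\sq T)\le3/4$.
\end{lemma}
\begin{proof}
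We use induction on $|T|$. Write $z_1,z_2$ for the two copies of a vertex $z$ of $T$, and let $y$ be a vertex of smallest positive degree $d$ in $T$. The maximal independent sets containing $y_1$ or $y_2$ contribute at most $2\cdot2^{-(d+2)/2}=2^{-d/2}$ to $\mu(K_2\sq T)$. Every other maximal independent set contains $z_1$ and $z_2'$ for some distinct neighbors $z,z'$ of $y$.

If $d=1$, there is no such set, and $\mu(K_2\sq T)\le2^{-1/2}$. If $d=2$, there are two choices for $(z,z')$, and $\Gamma(z_1)\cup\Gamma(z_2')$ contains both copies of each of $y,z,z'$. So $\mu(K_2\sq T)\le\frac12+2\cdot2^{-3}=\frac34$. If $d\ge3$, then $T-y$ has an edge, and by induction
\[
\mu(K_2\sq T)\le2^{-3/2}+\tfrac12\,\mu(K_2\sq(T-y))\le2^{-3/2}+\tfrac38<\tfrac34.\qedhere
\]
\end{proof}

Our last tool is due, up to a polynomial factor, to Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS}. We include a short version of their argument.

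\begin{lemma}\label{lem-hyp}
Let $\ell\ge2$. An $N$-vertex hypergraph whose edges are nonempty and have size at most $\ell$ has at most $(2-1/\ell)^N$ maximal independent sets.
\end{lemma}
\begin{proof}
We count their complements, which are the minimal sets meeting every edge. Start from a set $Z$, and while some edge is not met, add a uniformly random vertex of the first such edge. Each minimal set $W\supseteq Z$ meeting every edge is produced with probability at least $\ell^{-|W-Z|}$. Hence $\sum_{W\supseteq Z}\ell^{-|W-Z|}\le1$. Multiply by $(1-1/\ell)^{|Z|}$ and sum over all $Z$. Each $W$ contributes exactly $1$ to the left side, and the right side becomes $(2-1/\ell)^N$.
\end{proof}

\section{Asymptotic results}\label{s-asymp}
We first count the maximal graphs inside one container. The case $r=2$ is from~\cite{BP}.

\begin{claim}\label{cl-link}
Let $(A,B)$ be a pair from Theorem~\ref{thm-cont}, and let $\ell=\binom{r+1}2-1$. At most $2^{\ep n^2}(2-1/\ell)^{e(A)}$ members of $\cM_{r+1}(n)$ are contained in $A\cup B$. If $r=2$, there are at most $2^{\ep n^2+e(A)/2}$ of them.
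\end{claim}
\begin{proof}
For such a graph $G$, there are at most $2^{\ep n^2}$ choices for the $K_{r+1}$-free graph $S=G\cap B$. Fix one. Define the \emph{link hypergraph} $L$ on the vertex set $E(A)$, with an edge $E(Q)\cap E(A)$ for each copy $Q$ of $K_{r+1}$ in $A\cup S$. As $S$ and $A$ are $K_{r+1}$-free, these edges have between $1$ and $\ell$ elements. A set $I\subseteq E(A)$ is independent in $L$ exactly when $S\cup I$ is $K_{r+1}$-free. So $E(G)\cap E(A)$ is a maximal independent set of $L$, and Lemma~\ref{lem-hyp} applies.

If $r=2$, delete the vertices of $L$ that form edges of size one. This leaves a graph with the same maximal independent sets. A triangle in it would consist of three pairwise intersecting edges of $A$. These would form a star, since $A$ is triangle-free, and the leaves of the star would span a triangle in $S$. So this graph is triangle-free and has at most $2^{e(A)/2}$ maximal independent sets.
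\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clique}(iv)]
Since $e(A)\le t_r(n)$ for each $(A,B)\in\cF$, Claim~\ref{cl-link} gives $|\cM_{r+1}(n)|\le2^{2\ep n^2}(2-1/\ell)^{t_r(n)}$. Now let $\ep\to0$.
\end{proof}

For the rest of this section $r=2$. Fix a partition $[n]=X\cup Y$ and triangle-free graphs $S$ on $X$ and $T$ on $Y$. Identify the pair $xy$ with the vertex $(x,y)$ of $S\sq T$. Adding a set of $[X,Y]$-edges to $S\cup T$ keeps it triangle-free exactly when that set is independent in $S\sq T$. Therefore, as observed in~\cite{BLPS}, if $G\in\cM_3(n)$ has $G[X]=S$ and $G[Y]=T$, then its $[X,Y]$-edges form a maximal independent set in $S\sq T$.

\begin{defn}[\textbf{Frame}]
A \emph{$\beta$-frame} is a quadruple $(X,Y,S,T)$ as above in which $|X|,|Y|\ge n/3$ and both $S$ and $T$ have maximum degree at most $\beta n$. A graph $G$ \emph{has} this frame if $G[X]=S$ and $G[Y]=T$. The \emph{weight} of the frame is
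\[
\MIS(S\sq T)=2^{|X||Y|/2}\mu(S\sq T)\le2^{n^2/8}\mu(S\sq T).
\]
\end{defn}

The weight bounds the number of members of $\cM_3(n)$ with a given frame. The next lemma is implicit in~\cite[Section~3]{BLPS}. We repeat the argument because we need an explicit error term.

\begin{lemma}\label{lem-frame}
For every fixed $\beta>0$, all but at most $2^{n^2/8}$ graphs in $\cM_3(n)$ have a $\beta$-frame.
\end{lemma}
\begin{proof}
Let $\delta=\min\{\beta^2/4,1/100\}$, and apply Theorem~\ref{thm-cont} with $\ep$ sufficiently small in terms of $\delta$. By Claim~\ref{cl-link}, the pairs with $e(A)\le n^2/4-6\ep n^2$ account for at most $2^{n^2/8-\ep n^2}$ members of $\cM_3(n)$. By Theorem~\ref{thm-stab}, every other member $G$ has a maximum cut $X\cup Y$ with at most $7\ep n^2$ edges inside the parts. By the choice of $\ep$, there are at most $2^{\delta n^2}$ possibilities for $(X,Y,S,T)$, where $S=G[X]$ and $T=G[Y]$.

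A quadruple with a part smaller than $n/3$ accounts for at most $2^{|X||Y|/2}\le2^{n^2/9}$ graphs. Now consider a quadruple in which some vertex $v$ has more than $\beta n$ neighbors in its own part. Since the cut is maximum, $v$ also has more than $\beta n$ neighbors in the other part. Fix $N(v)$, in at most $2^n$ ways. The set $U$ of $[X,Y]$-pairs inside $N(v)$ has size at least $\beta^2n^2$ and contains no edge of $G$. This leaves at most $\MIS((S\sq T)-U)\le2^{n^2/8-\beta^2n^2/2}$ choices for $G$. Altogether, at most $2^{n^2/8-\Omega(n^2)}$ graphs have no $\beta$-frame.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{s-main}
We first estimate $g(n)$ and $p(n)$, then show that the two constructions rarely produce a non-maximal or repeated graph, and finally bound the number of all other graphs. Let $g_m$ and $p_m$ be the summands of $g(n)$ and $p(n)$ with $m$ matching edges, and put
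\[
f(n):=2^{n^2/8+n}\Bigl(\frac n{2\ee}\Bigr)^{n/4}.
\]

\begin{lemma}\label{lem-sums}
We have $g(n)=2^{o(n)}f(n)$ and $p(n)/g(n)=\Theta(n^\kappa(25/32)^{n/4})$. In both sums, the terms with $|m-n/4|>n^{2/3}$ make up a $2^{-\Omega(n^{4/3})}$ fraction of the total.
\end{lemma}
\begin{proof}
Direct computation gives
\[
\frac{g_{m+1}}{g_m}=\frac{(n-2m)(n-2m-1)}{m+1}\,2^{n-4m-3},\qquad
\frac{p_{m+1}}{p_m}=\frac{(n-2m-5)(n-2m-6)}{25(m+1)}\,2^{n-4m-8}.
\]
Both ratios are $\Theta(1)$ at $m_0:=\lfloor(n+\log n)/4\rfloor$, and both drop by a factor of at least $16$ when $m$ increases by one. So $g_{m_0+j}/g_{m_0}$ and $p_{m_0+j}/p_{m_0}$ are at most $2^{-2j^2+O(|j|)}$. This proves the last assertion, and shows that $g(n)=\Theta(g_{m_0})$ and $p(n)=\Theta(p_{m_0})$.

By Stirling's formula, $g_{m_0}=\binom n{2m_0}(2m_0-1)!!\,2^{m_0(n-2m_0)}=2^{o(n)}f(n)$. With $k=n-2m_0-5=(n-\log n)/2+O(1)$, we also have
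\[
\frac{p_{m_0}}{g_{m_0}}=\frac{(k+5)!}{10\,k!}\,5^k\,2^{-5m_0}
=\Theta\Bigl(n^5\cdot5^{n/2}n^{-(\log5)/2}\cdot2^{-5n/4}n^{-5/4}\Bigr),
\]
as required.
\end{proof}

\begin{lemma}\label{lem-count}
We have $|\cG(n)|=(1-O(0.9^n))g(n)$ and $|\cP(n)-\cG(n)|=(1-O(0.9^n))p(n)$.
\end{lemma}
\begin{proof}
A \emph{configuration} is a triple $(G,X,Y)$ produced by the construction of type $0$ or type $1$. There are $g(n)$ and $p(n)$ of these, respectively, which gives the upper bounds. In every configuration $G$ is triangle-free. Moreover, two vertices in different parts have at most two common neighbors, and they have at least one if they are non-adjacent.

Call a configuration \emph{good} if $|X|,|Y|\ge n/3$ and any two non-adjacent vertices in the same part have at least three common neighbors. In a good configuration, $G$ is maximal triangle-free. We claim that $G$ then occurs in no other configuration, of either type.

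Indeed, let $(G,X',Y')$ be a configuration. Two non-adjacent vertices in the same part of $X\cup Y$ have at least three common neighbors, so they lie in the same part of $X'\cup Y'$. The complements of $G[X]$ and $G[Y]$ are connected, so each of $X$ and $Y$ lies within $X'$ or within $Y'$. As $X$ is not independent, $X\subseteq X'$. As $G$ has a vertex of degree greater than $2$, we have $X'\ne[n]$. Thus $(X',Y')=(X,Y)$.

It remains to show that, within each type, only an $O(0.9^n)$ fraction of the configurations are not good. By Lemma~\ref{lem-sums} we may assume that $|m-n/4|\le n^{2/3}$. Fix $X$, $Y$ and $G[X]$, and choose the sets $N(y)$, for $y\in Y$, independently and uniformly among the maximal independent sets of $G[X]$. Two given non-adjacent vertices of $X$ both lie in $N(y)$ with probability at least $1/5$. Two given vertices of $Y$ have a common neighbor in each matching edge with probability $1/2$, independently for different edges. By the union bound, the configuration fails to be good with probability
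\[
O\bigl(n^4\bigl((4/5)^{|Y|}+2^{-m}\bigr)\bigr)=O(0.9^n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-rest}
We have $|\cM_3(n)-(\cG(n)\cup\cP(n))|=O(0.936^ng(n))$.
\end{lemma}
\begin{proof}
Since $(3/4)^{1/4}<(7/8)^{1/2}<0.936$, we can fix $0<\beta\ll\eta\le1/300$ such that
\begin{equation}\label{eq-const}
\theta:=2^{300\eta}\max\bigl\{(3/4)^{1/4-900\beta},\,(7/8)^{1/2}\bigr\}<0.936
\quad\text{and}\quad
\Bigl(n\sum_{j\le\beta n}\binom nj\Bigr)^3\le2^{\eta n}.
\end{equation}
Call a $\beta$-frame \emph{standard} if one of $S,T$ has no edges and the other is a disjoint union of copies of $K_2$ and at most one $C_5$. A member of $\cM_3(n)$ with a standard frame lies in $\cG(n)\cup\cP(n)$. By Lemma~\ref{lem-sums}, $2^{n^2/8}=o(0.936^ng(n))$. So, by Lemma~\ref{lem-frame}, it suffices to show that the non-standard $\beta$-frames have total weight $O(0.936^ng(n))$.

For each frame, fix a largest family of vertex-disjoint copies of $P_3$ in $S\cup T$. Let $s$ be its size and $D$ its vertex set. Then $S-D$ consists of $a$ disjoint edges and $i$ isolated vertices, and $T-D$ consists of $a'$ disjoint edges and $i'$ isolated vertices, for some $a,i,a',i'$. At the cost of a factor of $2$, we consider only frames with $a\ge a'$.

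By~\eqref{eq-const}, for given $s$ there are at most $2^{\eta sn}$ ways to choose $D$ and the edges of $S\cup T$ that meet it. One of $S,T$ contains at least $s/2$ of the paths, so $S\sq T$ contains at least $sn/6$ vertex-disjoint copies of $P_3$. By Lemma~\ref{lem-p3},
\begin{equation}\label{eq-s}
\mu(S\sq T)\le2^{-sn/150}.
\end{equation}

\medskip
\noindent\textbf{Step 1: Discarding frames of small total weight.}
The edges of $S\cup T$ that avoid $D$ form a matching, which can be chosen in at most $n^n$ ways. So the frames with $s\ge\log^2n$ have total weight at most
\[
\sum_{s\ge\log^2n}2^n\,n^n\,2^{\eta sn}\,2^{n^2/8-sn/150}\le2^{n^2/8}.
\]
There are $2^{O(n\log^2n)}$ frames with $s<\log^2n$. Those of weight at most $2^{n^2/8-n\log^3n}$ therefore also have total weight at most $2^{n^2/8}$. Call the remaining frames \emph{heavy}.

\medskip
\noindent\textbf{Step 2: Counting heavy frames.}
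Consider a heavy frame, and write $|X|=n/2+d$. The graph $(S-D)\sq(T-D)$ consists of $aa'$ copies of $C_4$, $ai'+a'i$ copies of $K_2$, and isolated vertices. It is obtained from $S\sq T$ by deleting at most $3sn$ vertices. As $\MIS(C_4)=\MIS(K_2)=2$, inequality~\eqref{eq-del} gives
\[
n^2/8-n\log^3n\le3sn+aa'+ai'+a'i.
\]
On the other hand,
\[
\frac{n^2}8-\frac{d^2}2=\frac{|X||Y|}2\ge\frac{(2a+i)(2a'+i')}2=2aa'+ai'+a'i+\frac{ii'}2.
\]
Combining the two, we get $d^2/2+aa'+ii'/2\le2n\log^3n$. Since $a\ge a'$, both $|d|$ and $a'$ are $O(n^{2/3})$. It follows in turn that $i'=n/2-o(n)$, that $i=O(\log^3n)$, and that $2a=n/2+O(n^{2/3})$.

Suppose that $D$ and the edges meeting it have been chosen. There are at most $2^n$ choices for $X$, and $n^{O(n^{2/3})}=2^{o(n)}$ choices for the isolated vertices of $S-D$ and the edges of $T-D$. There are then $(2a-1)!!=2^{o(n)}(n/2\ee)^{n/4}$ choices for the edges of $S-D$. Hence any family of heavy frames with a given $s$, all satisfying $\mu(S\sq T)\le\nu$, has total weight at most
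\begin{equation}\label{eq-heavy}
2^{\eta sn+o(n)}\,\nu f(n),
\end{equation}
where the term $o(n)$ does not depend on $s$.

\medskip
\noindent\textbf{Step 3: The cost of a defect.}
By~\eqref{eq-s} and~\eqref{eq-heavy}, the heavy frames with $s\ge300$ have total weight at most $2^{-n+o(n)}f(n)$. Now consider a non-standard heavy frame with $s<300$. Since $|D|<900$, at least $a-900\beta n$ edges of $S-D$ are components of $S$.

If $T$ has an edge, each of these components gives a copy of $K_2\sq T$ that is a union of components of $S\sq T$. The rest of $S\sq T$ is triangle-free, so Lemma~\ref{lem-34} yields
\[
\mu(S\sq T)\le(3/4)^{n/4-900\beta n-o(n)}.
\]
If $T$ has no edge, then $S\sq T$ consists of $|Y|$ copies of $S$. As the frame is not standard, $S$ has either a component other than $K_2$ and $C_5$, or two components that are $5$-cycles. By Lemma~\ref{lem-78} and $\mu(C_5)^2=25/32$, we have $\mu(S)\le7/8$. Therefore
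\[
\mu(S\sq T)\le(7/8)^{n/2-o(n)}.
\]
By~\eqref{eq-const} and~\eqref{eq-heavy}, the non-standard heavy frames with $s<300$ have total weight at most $2^{o(n)}\theta^nf(n)$. Since $f(n)=2^{o(n)}g(n)$ and $\theta<0.936$, the lemma follows.
\end{proof}

By Lemma~\ref{lem-sums}, $p(n)=o(g(n))$ and $0.936^ng(n)=o(p(n))$. Lemmas~\ref{lem-count} and~\ref{lem-rest} now give part (iii) of Theorem~\ref{thm-main}. They also show that $|\cM_3(n)-\cG(n)|$ and $|\cP(n)-\cG(n)|$ are both $(1+o(1))p(n)$, which gives parts (i) and (ii). \qed

\section{Proof of Theorem~\ref{thm-clique}}\label{s-clique}
Part (iv) was proved in Section~\ref{s-asymp}. For the lower bounds we use the following observation.

\begin{claim}\label{cl-extend}
Let $E$ be a set of pairs of vertices. Suppose that $M$ graphs on a common set of at most $n$ vertices are $K_{r+1}$-free and differ pairwise on $E$, and that adding to any of them a missing pair from $E$ creates a $K_{r+1}$. Then $|\cM_{r+1}(n)|\ge M$.
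\end{claim}
\begin{proof}
Add isolated vertices if necessary, and extend each graph to a maximal $K_{r+1}$-free graph. No pair from $E$ is added, so the extensions are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clique}(i)]
Let $N=6\lfloor n/18\rfloor$, and take disjoint sets $X,Y,Z$ of size $N$. Cover $X$ by disjoint triangles and $Z$ by a perfect matching, and keep $Y$ independent. Add edges between the parts so that
\begin{enumerate}
\item[(R1)] each vertex of $Y$ has exactly two neighbors in each triangle of $X$;
\item[(R2)] each vertex of $Z$ has exactly one neighbor in each triangle of $X$;
\item[(R3)] each vertex of $Y$ has exactly one neighbor in each edge of $Z$.
\end{enumerate}
This can be done in $3^{2N^2/3}2^{N^2/2}$ ways. Every resulting graph is $K_4$-free. Indeed, a clique with at least two vertices in $X$ avoids $Z$ by (R2), and then has at most three vertices by (R1). A clique with at most one vertex in $X$ and two in $Z$ avoids $Y$ by (R3). Every other clique has at most one vertex in each part.

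Make the choices independently and uniformly at random. For an edge $xx'$ in $X$ and a vertex $z\in Z$, each $y\in Y$ is adjacent to all of $x,x',z$ with probability $1/6$, independently. For an edge $zz'$ in $Z$ and a vertex $y\in Y$, each triangle of $X$ contains a common neighbor of $z,z',y$ with probability $2/9$, independently. So with probability $1-o(1)$, every triple of either kind has a common neighbor.

In that event, adding any missing pair between two parts creates a $K_4$. A new $[X,Y]$-edge completes one with a triangle of $X$. A new $[X,Z]$-edge or $[Y,Z]$-edge turns one of the triples above into a triangle, which has a common neighbor. By Claim~\ref{cl-extend}, $|\cM_4(n)|\ge(1-o(1))3^{2N^2/3}2^{N^2/2}$. As $t_3(n)=(3+o(1))N^2$, part (i) follows.
\end{proof}

For larger $r$, we use a few extra vertices to forbid chosen cliques in an $r$-partite graph.

\begin{defn}[\textbf{Rule}]
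Let $V=V_1\cup\dots\cup V_r$ be a partition, and let $\emptyset\ne R\subseteq[r]$. Put $V_R=\bigcup_{i\in R}V_i$. An \emph{$R$-set} is a subset of $V_R$ with exactly one vertex in $V_i$ for each $i\in R$. A \emph{test} is a family of subsets of $V_R$, and an $R$-set \emph{passes} the test if it is contained in some member. A \emph{rule} consists of a set $R$ and a list of $r+1-|R|$ tests. It \emph{forbids} the $R$-sets that pass all of its tests, and its \emph{size} is the sum of the cardinalities of its tests.

Given a collection of rules, an $r$-partite graph with parts $V_1,\dots,V_r$ is \emph{legal} if no forbidden set spans a clique.
\end{defn}

\begin{lemma}\label{lem-rule}
If a collection of rules has total size at most $n-|V|$, then $|\cM_{r+1}(n)|$ is at least the number of maximal legal graphs.
\end{lemma}
\begin{proof}
Given an $r$-partite graph $G$ with parts $V_1,\dots,V_r$, form $G^+$ as follows. For each member $U$ of each test of each rule, add a new vertex whose neighborhood in $V$ is $U$. Join two new vertices exactly when they come from different tests of the same rule.

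A clique of $G^+$ inside $V$ has at most $r$ vertices. In any other clique, the new vertices all come from one rule, say with index set $R$, and there is at most one from each of its $r+1-|R|$ tests. The remaining vertices lie in $V_R$, with at most one in each part. Such a clique has $r+1$ vertices exactly when it uses every test and its remaining vertices form an $R$-set. Consequently, $G^+$ is $K_{r+1}$-free if and only if $G$ is legal. Now apply Claim~\ref{cl-extend} to the graphs $G^+$ with $G$ maximal legal, taking $E$ to be the set of pairs between different parts of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clique}(ii)]
Let $s=\lfloor(r-1)/2\rfloor$, so that $1\le s\le r-3$. Let $V_i=\{i\}\times[q]^2$, and for $a,b\in[q]$ let $Q_{a,b}=\{(i,a,b):i\in[r]\}$. For each $j\in[r]$ and each $J\subseteq[r]-\{j\}$ of size $s+1$, we define a rule with $R=J\cup\{j\}$. It has $r-1-s\ge2$ tests. The first two consist of the sets
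\begin{align*}
&\{(i,a,b):i\in J,\ b\in[q]\}\cup\{(j,a',b')\in V_j:a'>a\}&&\text{for }a\in[q],\\
&\{(i,a,b):i\in J,\ a\in[q]\}\cup V_j&&\text{for }b\in[q],
\end{align*}
respectively, and every further test is $\{V_R\}$. Together, these rules forbid exactly the sets consisting of a vertex $(j,a',b')$ and $s+1$ vertices of $Q_{a,b}-V_j$, where $a<a'$. Their total size is $O(q)$, so we can apply Lemma~\ref{lem-rule} with $rq^2=(1-o(1))n$.

Make every $Q_{a,b}$ a clique. For each $(a,b)$ and each vertex $(j,a',b')$ with $a'>a$, join that vertex to exactly $s$ of the $r-1$ vertices of $Q_{a,b}-V_j$. These choices concern disjoint sets of pairs. Each resulting graph is legal, and becomes illegal if any further one of these pairs is added. So the graphs extend to distinct maximal legal graphs, and
\[
|\cM_{r+1}(n)|\ge\binom{r-1}s^{rq^2\binom q2}=\binom{r-1}s^{(1+o(1))t_r(n)/(r-1)}.\qedhere
\]
\end{proof}

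The inequality $\binom m{\lfloor m/2\rfloor}>2^{m/2}$ holds for $m=3,4$, and its left side at least doubles when $m$ increases by two. So (i) and (ii) show that $\lambda_r^->\sqrt2$ for all $r\ge3$.

The constraints just used involve only $O(r)$ variable edges each. For (iii) we use constraints with $h=\binom{r-2}2$ variable edges. We first choose them at random on a graph of bounded size. Let $H_b$ be the complete $r$-partite graph on $[r]\times[b]$ with parts $\{i\}\times[b]$. For a family $\cK$ of cliques of $H_b$, a spanning subgraph is \emph{$\cK$-free} if it contains no member of $\cK$.

\begin{lemma}\label{lem-pattern}
Fix $r\ge6$ and $u\in(0,1)$, and let $\sigma=1+u-u^h$. There are families $\cK=\cK(b)$ of copies of $K_{r-2}$ in $H_b$ such that, as $b\to\infty$, the graph $H_b$ has at least $(\sigma-o(1))^{e(H_b)}$ maximal $\cK$-free subgraphs.
\end{lemma}
\begin{proof}
Put $N=e(H_b)$ and $\alpha=u/\sigma$, so that $1-\alpha=(1-u^h)/\sigma$. Each edge $e$ of $H_b$ lies in $\binom{r-2}2b^{r-4}$ copies of $K_{r-2}$. For $G\subseteq H_b$, let $Z_e(G)$ count those copies whose other $h-1$ edges all lie in $G$. Let $\Lambda=\alpha^{h-1}\binom{r-2}2b^{r-4}$. Call $G$ \emph{typical} if
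\[
|e(G)-\alpha N|\le b^{-1/3}N\qquad\text{and}\qquad|Z_e(G)-\Lambda|\le b^{-1/3}\Lambda\quad\text{for all }e\in E(H_b).
\]

Keep each edge of $H_b$ independently with probability $\alpha$. Then $Z_e$ has mean $\Lambda$. Each of the $O(b)$ other edges meeting $e$ affects $Z_e$ by $O(b^{r-5})$, and each of the $O(b^2)$ edges disjoint from $e$ affects it by $O(b^{r-6})$. By the bounded differences inequality~\cite{McD}, the condition on $Z_e$ fails with probability $\exp(-\Omega(b^{1/3}))$, and the condition on $e(G)$ fails with probability $o(1)$. So the random graph is typical with probability $1-o(1)$. Each typical graph occurs with probability $\alpha^{\alpha N}(1-\alpha)^{(1-\alpha)N}2^{o(N)}$. Hence the number of typical graphs is
\[
\alpha^{-\alpha N}(1-\alpha)^{-(1-\alpha)N}2^{o(N)}.
\]

Now put each copy of $K_{r-2}$ into $\cK$ independently with probability $1-u^{h/\Lambda}$, and fix a typical $G$. It contains $\frac1h\sum_{e\in E(G)}Z_e(G)=(1+o(1))\alpha N\Lambda/h$ copies of $K_{r-2}$. The graph $G$ is maximal $\cK$-free exactly when none of these is in $\cK$ and, for each $e\in E(H_b)-E(G)$, some copy counted by $Z_e(G)$ is in $\cK$. A copy of the latter kind has $e$ as its only missing edge. So these conditions involve pairwise disjoint families of copies, and they all hold with probability
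\[
u^{\alpha N}(1-u^h)^{(1-\alpha)N}2^{o(N)}.
\]
Therefore the expected number of maximal $\cK$-free subgraphs is at least
\[
\Bigl(\frac u\alpha\Bigr)^{\alpha N}\Bigl(\frac{1-u^h}{1-\alpha}\Bigr)^{(1-\alpha)N}2^{o(N)}=\sigma^N2^{o(N)}.
\]
Some choice of $\cK$ attains at least the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clique}(iii)]
Take $u=h^{-1/h}$. Then $u\ge1-(\ln h)/h$ and $u^h=1/h$, so $\sigma\ge2-(1+\ln h)/h$. Given a small $\ep>0$, use Lemma~\ref{lem-pattern} to fix $b$ and $\cK$ such that $H_b$ has at least $(\sigma-\ep)^{e(H_b)}$ maximal $\cK$-free subgraphs.

Let $q>r$ be a prime, and let $V_i=\{i\}\times[b]\times\mathbb F_q^3$. For $x,y\in\mathbb F_q^3$, let $H(x,y)$ be the copy of $H_b$ given by the map $(i,c)\mapsto(i,c,x+iy)$. Any two vertices in different parts determine $x$ and $y$ uniquely. So these $q^6$ copies partition the edges of the complete $r$-partite graph on $V$.

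For each $Q\in\cK$, define a rule whose index set $R$ records the $r-2$ parts met by $Q$. This rule has three tests. For $j\in\{1,2,3\}$, the $j$th test consists of the $q^2$ sets
\[
\{(i,c,v):(i,c)\in V(Q),\ v\in\mathbb F_q^3,\ v_j=\xi+i\zeta\}\qquad(\xi,\zeta\in\mathbb F_q).
\]
An $R$-set passes all three tests exactly when it is the image of $V(Q)$ in some $H(x,y)$. Thus all edges of a forbidden clique lie in a single $H(x,y)$. It follows that a graph is maximal legal exactly when its intersection with every $H(x,y)$ is a copy of a maximal $\cK$-free subgraph of $H_b$ under the map above.

The rules have total size $3q^2|\cK|$, while $|V|=rbq^3$. By the prime number theorem, we can choose $q$ with $rbq^3+3q^2|\cK|\le n$ and $rbq^3=(1-o(1))n$. Lemma~\ref{lem-rule} now gives
\[
|\cM_{r+1}(n)|\ge(\sigma-\ep)^{q^6e(H_b)}=(\sigma-\ep)^{(1+o(1))t_r(n)}.
\]
Letting $\ep\to0$ completes the proof of (iii), and of Theorem~\ref{thm-clique}.
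\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-close}]
Let $\delta=1-\log\lambda_r^-$. By Theorem~\ref{thm-clique}, $\delta>0$ and $\delta=O(r^{-2}\log r)$. Apply Theorem~\ref{thm-cont} with $\ep=\delta/10$. The pairs with $e(A)\le(1-\delta)t_r(n)-4\ep n^2$ contain at most $2^{(1-\delta)t_r(n)-2\ep n^2}=o(|\cM_{r+1}(n)|)$ graphs in total. By Theorem~\ref{thm-stab}, every graph contained in one of the other pairs can be made $r$-partite by deleting at most $\delta t_r(n)+5\ep n^2\le\delta n^2$ edges.
\end{proof}

\end{document}
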